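\documentclass[10pt,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\Li}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sS}{\mathsf S}
\newcommand{\sZ}{\mathsf Z}

\title{Homology inclusion of line arrangements and the Tutte group}
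\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly what is measured by the homology inclusion, an invariant of complex line arrangements due to A.~Rodau. Its free part is combinatorial. The rest is equivalent to the values that the determinants of the equations give to the torsion elements of the Tutte group. We show that it is preserved by every proper continuous map of complements which induces the identity on first homology, and that it classifies the boundary manifold together with its map to the homology of the exterior. Properness cannot be dropped. For every $N\ge2$ we construct $N$ arrangements with the same combinatorics and distinct homology inclusions, whose complements are homotopy equivalent by maps preserving every oriented meridian.
\end{abstract}

\maketitle

\section{Introduction}

Two plane curves with the same combinatorics but different embeddings in $\mathbb{CP}^2$ form a \emph{Zariski pair}. Among line arrangements the first example is due to G.~Rybnikov \cite{Ryb}, who compared the fundamental groups of the complements. Many later examples rely instead on the inclusion
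\[i_\A : B_\A \hookrightarrow E_\A\]
of the boundary manifold of an arrangement $\A$ in its exterior. Three successive invariants have been extracted from the morphism that it induces on first homology: the $\mathcal I$-invariant of E.~Artal, V.~Florens and B.~Guerville-Ball\'e \cite{AFG}, the loop-linking number of W.~Cadegan-Schlieper \cite{Cad}, and the \emph{homology inclusion} $\J_\Omega(\A)$ of A.~Rodau \cite{Rod}. The last one lies in a combinatorial abelian group $\G_\Gamma$, the \emph{graph stabiliser}, and it determines the other two.

The main result of \cite{Rod}, Theorem~6.11, states that $\J_\Omega(\A)$ is preserved by the homeomorphisms of $(\mathbb{CP}^2,\A)$ which respect the labels and the orientations of the lines. Its values were obtained by computer, and in all examples the differences were observed to be torsion \cite[Remark~9.4]{Rod}. More is known for the weaker loop-linking number. It is Galois equivariant \cite{Cad}. B.~Guerville-Ball\'e \cite{Gue22} proved, for combinatorially stable arrangements, that it is preserved by ordered oriented homeomorphisms of the complements. He also constructed Zariski pairs with homotopy equivalent complements \cite{Gue20,Gue22}. However, the equivalences of \cite{Gue20} come from a product decomposition and do not follow the isomorphism between the two combinatorics. They do not tell whether these invariants are determined by the homotopy type together with the labelled meridians.

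We first compute the homology inclusion of every arrangement. The $3\times3$ determinants of the equations of $\A$ define a character $\chi_\A$ of the \emph{Tutte group} $\T$ of A.~Dress and W.~Wenzel \cite{DW}, a combinatorial abelian group with a distinguished sign $\varepsilon$. Theorem~\ref{thm:torsion} gives an isomorphism
\[\Tors\G_\Gamma\simeq\Hom\big(\Tors(\T/\varepsilon),\C^*\big)\]
under which $\J_\Omega(\A)-\J_\Omega(\A')$ corresponds to $\chi_\A/\chi_{\A'}$. In particular the differences are always torsion, and no braid monodromy is needed to compute them.

We then strengthen the invariance theorem and prove its converse on the boundary (Theorem~\ref{thm:main}). The homeomorphism of $\mathbb{CP}^2$ can be replaced by an arbitrary \emph{continuous map} $B_\A\to B_{\A'}$ which commutes with the inclusions on first homology. A proper map of the complements inducing the identity on $H_1$ is therefore enough. Conversely, equal homology inclusions yield a homeomorphism $B_\A\to B_{\A'}$ with this property.

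The natural next statement would be that $\J_\Omega(\A)$ only depends on the fundamental group, or at least on the homotopy type of the complement, once the meridians are specified. This is false. Theorem~\ref{thm:family} gives arbitrarily large Zariski tuples, separated by the homology inclusion, whose complements are homotopy equivalent by maps preserving every labelled oriented meridian. To our knowledge these are the first Zariski pairs of line arrangements with this property.

Several ideas have earlier sources. Linking invariants of curves containing a triangle were read from their equations in \cite{GV,ACM}, and Section~\ref{sec:data} can be seen as a general form of these computations. The removal of conjugations from presentations in Section~\ref{sec:family} is in the spirit of \cite{EGT,CFR}. We also mention that A.~Suciu \cite{Suc} refers to a companion paper on linking invariants, which we have not been able to consult.

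Section~\ref{sec:setting} recalls the definitions. In Section~\ref{sec:data} we introduce \emph{boundary data} and use them to compute the invariant. Section~\ref{sec:inv} proves the invariance theorem and its converse. Section~\ref{sec:family} is devoted to the new Zariski tuples.

\section{Combinatorics and boundary manifold}\label{sec:setting}

\subsection{Generalities}

All arrangements are indexed by a finite set $\Li$, and none is a pencil. We identify a singular point with the set of lines through it, and call it \emph{multiple} if there are at least three. The \emph{combinatorics} is the collection of these subsets of $\Li$. The vertices of the \emph{incidence graph} $\Gamma$ are the lines and the multiple points. An edge joins each multiple point to each of its lines, and two lines are joined when they meet at a double point. The set of neighbours of a vertex $v$ is denoted by $W_v$.

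For a finite set $I$ write $\bar\Z^I=\Z^I/\Z(1,\dots,1)$. The first homology group of the complement $U_\A=\mathbb{CP}^2\smallsetminus\A$ is $H=\bar\Z^\Li$, generated by the meridians $x_L$. Put $I_v=\{L\}$ if $v$ is a line $L$, and $I_v=P$ if $v$ is a point $P$. We set
\[x_v=\sum_{L\in I_v}x_L,\qquad H_v=H/\langle x_v\rangle,\qquad H_{vw}=H/\langle x_v,x_w\rangle .\]
If the edge $vw$ comes from the singular point $P$ of the line $L$, then
\begin{equation}\label{eq:coords}
H_v=\bar\Z^{\Li\smallsetminus I_v}\oplus\bar\Z^{I_v},\qquad H_{vw}=\bar\Z^{\Li\smallsetminus P}\oplus\bar\Z^{P\smallsetminus L}.
\end{equation}
These groups are free, and $\sum_{w\in W_v}x_w=0$ in $H_v$.

We say that an arrangement is \emph{split} if it is contained in the union of two pencils.

\begin{lemma}\label{lem:nonsplit}
Suppose that $\A$ is not split. Then every vertex $v$ has at least three neighbours, and $x_v$ together with the $x_w$, $w\in W_v$, spans a subgroup of rank at least three. Each $x_v$ is primitive, and $x_v=\pm x_w$ only if $v=w$.
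\end{lemma}

\begin{proof}
If a line had at most two singular points, $\A$ would be split. The rank in question is $|W_v|$. Each $I_v$ is a proper non-empty subset of $\Li$, so $x_v$ is primitive. Finally $x_v=x_w$ means that $I_v=I_w$, and $x_v=-x_w$ means that $I_v$ and $I_w$ are complementary.
\end{proof}

\subsection{Homology inclusion}

Blow up the multiple points. The total transform of $\A$ is a normal crossing divisor with rational components $D_v$ and dual graph $\Gamma$. We take as exterior $E_\A$ the real oriented blow-up along this divisor. Its interior is $U_\A$ and its boundary is the graph manifold $B_\A$. The part $S_v$ of $B_\A$ lying over $D_v$ is an oriented circle bundle over a sphere $\Sigma_v$ with holes indexed by $W_v$. Its fibre has class $x_v$ in $H$. Adjacent pieces meet along a torus $T_{vw}$, whose fundamental group has the two fibres as a basis. This decomposition only depends on the combinatorics. We write $i_*:H_1(B_\A)\to H$ for the morphism induced by $i_\A$.

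A \emph{graph ordering} $\Omega$ is a circular order on each $W_v$. A \emph{graphed embedding} $\gamma:\Gamma\to B_\A$ meets each $S_v$ in a star, with one branch ending on each $T_{vw}$, which projects to an embedded star of $\Sigma_v$ whose branches are ordered by $\Omega$. Let $\langle v,w\rangle=-\langle w,v\rangle\in H^1(\Gamma)$ be the class dual to the oriented edge from $v$ to $w$. We use the presentation of \cite[Theorem~7.11]{Rod} as a definition.

\begin{definition}
The \emph{graph stabiliser} $\G_\Gamma$ is the quotient of $H^1(\Gamma)\otimes H=\Hom(H_1(\Gamma),H)$ by the elements
\begin{equation}\label{eq:GS}
\langle v,w\rangle\otimes x_w,\qquad \langle v,w\rangle\otimes x_y+\langle v,y\rangle\otimes x_w\qquad(w\ne y\in W_v).
\end{equation}
The \emph{homology inclusion} $\J_\Omega(\A)\in\G_\Gamma$ is the class of $i_*\gamma_*$, for any graphed embedding $\gamma$.
\end{definition}

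The following reformulation is convenient. Let $F$ be the group of antisymmetric families $(\phi_{vw})$ indexed by oriented edges, with $\phi_{vw}\in H_{vw}$. Let $R$ be the group of families $(h_v,n_v)$, where $h_v\in H_v$ and $n_v$ is a symmetric integer function on pairs of distinct elements of $W_v$. Define $\rho:R\to F$ by
\begin{equation}\label{eq:rho}
\rho(h,n)_{vw}=\Big(h_v+\sum_{y\in W_v\smallsetminus w}n_v(w,y)\,x_y\Big)-\Big(h_w+\sum_{y\in W_w\smallsetminus v}n_w(v,y)\,x_y\Big).
\end{equation}
Then $\G_\Gamma=\operatorname{coker}\rho$. Indeed $F$ is the group of $H$-valued cochains modulo the first elements in \eqref{eq:GS}, the $h_v$ give the coboundaries, and the $n_v$ give the second elements.

\subsection{Tutte group}

\begin{definition}[\cite{DW}]
The \emph{Tutte group} $\T$, in its version based on ordered bases, is the multiplicative abelian group generated by an element $\varepsilon$ with $\varepsilon^2=1$ and by a \emph{bracket} $[L,M,K]$ for each ordered triple of non-concurrent lines. A transposition multiplies a bracket by $\varepsilon$, and
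\[[L,M,K]\,[L,M',K']=[L,M,K']\,[L,M',K]\]
whenever $L,M,M'$ pass through a point which lies on neither $K$ nor $K'$.
\end{definition}

Equivalently, at each singular point $P$ the brackets factor as
\begin{equation}\label{eq:factor}
[L,M,K]=\kappa_P(L,M)\,K(P)\qquad(L\neq M\in P,\ K\notin P),
\end{equation}
with $\kappa_P(M,L)=\varepsilon\,\kappa_P(L,M)$. Here $K(P)=[L_P,M_P,K]$ for a fixed pair of lines of $P$.

For $\eta=\pm1$ let $\B^\eta$ be the set of characters $\T\to\C^*$ sending $\varepsilon$ to $\eta$. The group $\C^*$ acts on it by multiplying all brackets by a common scalar. Equations $\ell_L$ of the lines of $\A$ define $\chi_\A\in\B^-$ by
\[\chi_\A[L,M,K]=\det(\ell_L,\ell_M,\ell_K).\]
The restriction of $\chi_\A$ to $\Tors\T$ is locally constant in the equations, so it only depends on $\A$.

\section{Boundary data}\label{sec:data}

The aim of this section is Theorem~\ref{thm:torsion}. We attach to $\A$ a point of a coset of a diagonalisable group. We show that the homology inclusion records the connected component of this point, and we then compare the coset with $\B^-$. For a free abelian group $A$ we write $A^\times=A\otimes\C^*$, and $z^x$ stands for $x\otimes z$.

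\subsection{A formula for the invariant}

\begin{definition}
A \emph{boundary datum} of sign $\eta=\pm1$ consists of elements $g_v\in H_v^\times$ and of numbers $m_v(w,y)=\eta\,m_v(y,w)\in\C^*$, for $w\ne y\in W_v$, such that for every edge $vw$
\begin{equation}\label{eq:glue}
g_v\prod_{y\in W_v\smallsetminus w}m_v(w,y)^{x_y}=g_w\prod_{y\in W_w\smallsetminus v}m_w(v,y)^{x_y}\quad\text{in }H_{vw}^\times .
\end{equation}
The set of these data is denoted by $\K^\eta$.
\end{definition}

Thus $\K^+$ is the kernel of $\rho:R^\times\to F^\times$, and the quotient of two elements of $\K^-$ lies in $\K^+$.

An arrangement gives an element of $\K^-$. The map $\ell=(\ell_L)_L:U_\A\to H^\times$ induces the identity on first homology, and it has order $x_v$ along $D_v$. Its image in $H_v^\times$ therefore extends to $D_v$ minus the points $z_w=D_v\cap D_w$. In a coordinate $z$ for which all the $z_w$ are finite, this extension is
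\[\ell_v(z)=g_v\prod_{y\in W_v}(z-z_y)^{x_y}\]
for some constant $g_v$. Put $m_v(w,y)=z_w-z_y$. Both sides of \eqref{eq:glue} are the value at $D_v\cap D_w$ of the image of $\ell$ in $H_{vw}^\times$, which is holomorphic there. We obtain $k_\A\in\K^-$, which depends on the chosen coordinates.

Fix a linear order $<$ on each $W_v$ inducing $\Omega$. Given $k\in\K^\eta$, choose $h_v\in H_v\otimes\C$ and $\lambda_v(w,y)\in\C$ whose images under $\exp(2\pi i\,\cdot)$ are $g_v$ and $m_v(w,y)$, subject to
\begin{equation}\label{eq:half}
\lambda_v(w,y)-\lambda_v(y,w)=\begin{cases}0&\text{if }\eta=1,\\ 1/2&\text{if }\eta=-1,\end{cases}\qquad\text{for }w<y.
\end{equation}
Formula \eqref{eq:rho} makes sense for $(h,\lambda)$, and $\rho(h,\lambda)$ lies in $F$ by \eqref{eq:glue}. Two choices differ by an element of $R$. We therefore get a class
\[j(k)=[\rho(h,\lambda)]\in\G_\Gamma ,\]
and $j(k)-j(k')=j(k/k')$ for $k,k'\in\K^-$.

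\begin{lemma}\label{lem:pi0}
The map $j$ induces an isomorphism $\pi_0(\K^+)\to\Tors\G_\Gamma$.
\end{lemma}

\begin{proof}
Its image is $(F\cap\rho(R\otimes\C))/\rho(R)$, which is the torsion of $\operatorname{coker}\rho$. Its kernel is the exponential of $\ker(\rho\otimes\C)$, which is the identity component of $\K^+$.
\end{proof}

\begin{proposition}\label{prop:formula}
For suitable coordinates on the curves $D_v$, one has $\J_\Omega(\A)=j(k_\A)$.
\end{proposition}

\begin{proof}
Take a graphed embedding $\gamma$. On $D_v$ choose $z$ so that the centre of the projected star is $\infty$. After an isotopy, the branches are disjoint arcs $\alpha_w:[0,\infty)\to\C$ which start at $z_w$ and end in horizontal rays going to the right, at heights decreasing along $<$.

On each branch let $\log(z-z_y)$ be the continuous determination whose imaginary part tends to $0$ at infinity. Choose a logarithm $h_v$ of $g_v$. Since $\sum_yx_y=0$ in $H_v$, the function
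\begin{equation}\label{eq:log}
h_v+\frac1{2\pi i}\sum_{y\in W_v}\log(z-z_y)\,x_y
\end{equation}
is continuous at the centre, and is a logarithm of $\ell_v$ on the star. Let $2\pi i\,\lambda_v(w,y)$ be the value of $\log(z-z_y)$ at the end $z_w$ of the branch $\alpha_w$.

We check \eqref{eq:half}. Let $w<y$. The function $\alpha_w(s)-\alpha_y(t)$ does not vanish on the quadrant $s,t\ge0$. It has a continuous argument which tends to $0$ as $s\to\infty$ with $t$ fixed. For large $s$ and $t$ the function takes its values in the upper half-plane, so this argument tends to $\pi$ as $t\to\infty$ with $s$ fixed. Subtracting $\pi$ thus gives the normalised argument of $\alpha_y(t)-\alpha_w(s)$. Evaluating at $s=t=0$ yields \eqref{eq:half}.

The map $\theta=\frac1{2\pi}\arg\ell$ extends continuously to $E_\A\to H\otimes\mathbb R/\Z$. On the star $\gamma(\Gamma)\cap S_v$, choose a lift $\theta_v$ of $\theta$ to $H\otimes\mathbb R$ which is congruent modulo $\mathbb Rx_v$ to the real part of \eqref{eq:log}. The value of $\theta_v-\theta_w$ at the point $\gamma(\Gamma)\cap T_{vw}$ lies in $H$, and these values form a cochain representing $i_*\gamma_*$. Its image in $F$ is the real part of $\rho(h,\lambda)$, which is $\rho(h,\lambda)$ itself.
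\end{proof}

\subsection{From boundary data to brackets}

\begin{proposition}\label{prop:theta}
There are maps $\Theta:\K^\eta\to\B^\eta/\C^*$, compatible with products, such that $\Theta(k_\A)$ is the class of $\chi_\A$. On $\K^+$ the map $\Theta$ is a surjective morphism of algebraic groups with connected kernel.
\end{proposition}

\begin{proof}
Identify $W_L$ with the set of singular points of $L$. Using \eqref{eq:coords}, represent $g_v$ by numbers $g_v(M)$ indexed by lines. Conditions \eqref{eq:glue} then say that there are non-zero scalars $a_{P,L}$ and $b_{P,L}$ such that, for $L\in P$,
\begin{align}
g_L(K)\,m_L(P,L\cap K)&=a_{P,L}\,g_P(K)&&(K\notin P),\label{eq:a}\\
g_L(M)&=b_{P,L}\,g_P(M)\,m_P(L,M)&&(M\in P\smallsetminus L).\label{eq:b}
\end{align}
For a double point $P$, the $g_P(K)$ in \eqref{eq:a} are auxiliary unknowns and \eqref{eq:b} is omitted.

\emph{Definition of $\Theta$.} For a non-concurrent triple put
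\[\beta_L(M,K)=g_L(M)\,g_L(K)\,m_L(L\cap M,L\cap K)=\eta\,\beta_L(K,M).\]
If $P=L\cap M$, then \eqref{eq:a} gives $\beta_L(M,K)=g_L(M)\,a_{P,L}\,g_P(K)$. Hence
\[c_{LM}=\eta\,\beta_L(M,K)/\beta_M(L,K)\]
does not depend on $K$, and $c_{LM}c_{ML}=1$. For a non-concurrent triple, $c_{LM}c_{MK}c_{KL}=\eta^6=1$. If $L$ and $M$ meet at a multiple point $P$, then \eqref{eq:b} gives $c_{LM}=\nu_L/\nu_M$ with $\nu_L=a_{P,L}b_{P,L}/g_P(L)$. So the same identity holds for concurrent triples.

It follows that $c_{LM}=c_L/c_M$ for scalars $c_L$, unique up to a common factor. The function $\beta(L,M,K)=\beta_L(M,K)/c_L$ is multiplied by $\eta$ under transpositions and factors as in \eqref{eq:factor}. It thus belongs to $\B^\eta$, and we let $\Theta(k)$ be its class. This class is characterised by the fact that each $\beta(L,\cdot,\cdot)$ is proportional to $\beta_L$. The map $\Theta$ is given by monomials, so it is algebraic and compatible with products.

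For $k_\A$, the restriction of $\ell_M$ to the line $L$ is $g_L(M)(z-z_{L\cap M})$. Hence $\det(\ell_L,\ell_M,\ell_K)$ is proportional to $\beta_L(M,K)$, and $\Theta(k_\A)$ is the class of $\chi_\A$.

\emph{Surjectivity.} Let $\beta\in\B^+$, with factorisations \eqref{eq:factor}. For each $L\in P$ choose another line $M_{P,L}$ of $P$. Put
\[g_L(M)=\frac{\kappa_P(L,M)}{\kappa_P(L,M_{P,L})}\quad(P=L\cap M),\qquad m_L(P,Q)=\beta(L,M_{P,L},M_{Q,L}).\]
Put also $m_P=\kappa_P$, $g_P(K)=K(P)$ for $K\notin P$, and $g_P(M)=1$ for $M\in P$. Then \eqref{eq:a} and \eqref{eq:b} hold with $a_{P,L}=b_{P,L}^{-1}=\kappa_P(L,M_{P,L})$, and $\beta_L=\beta(L,\cdot,\cdot)$.

\emph{Kernel.} An element of $\K^+$ is in the kernel exactly when each $\beta_L$ is a constant $e_L$. In this case $g_L(M)$ only depends on $P=L\cap M$. Denoting it by $u_{L,P}$, we get $m_L(P,Q)=e_L/(u_{L,P}u_{L,Q})$. By \eqref{eq:a}, $g_P$ is constant outside $P$. By \eqref{eq:b}, the symmetric function $g_P(L)g_P(M)m_P(L,M)$ does not depend on $M$, so it is a constant $e_P$. Conversely, arbitrary non-zero values of $e_L$, $e_P$, $u_{L,P}$ and $g_P(M)$, $M\in P$, define an element of the kernel by these formulas. The kernel is therefore the image of a torus.
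\end{proof}

\subsection{Torsion of the graph stabiliser}

\begin{theorem}\label{thm:torsion}
There is an isomorphism
\[\iota:\Hom\big(\Tors(\T/\varepsilon),\C^*\big)\longrightarrow\Tors\G_\Gamma\]
depending only on the combinatorics, such that any two arrangements $\A,\A'$ with this combinatorics satisfy
\[\J_\Omega(\A)-\J_\Omega(\A')=\iota(\chi_\A/\chi_{\A'}).\]
Moreover the image of $\J_\Omega(\A)$ in $\G_\Gamma\otimes\mathbb Q$ is the combinatorial element
\[\frac12\sum_v\ \sum_{w<y\in W_v}\langle v,w\rangle\otimes x_y .\]
\end{theorem}

\begin{proof}
The group of components of $\B^+=\Hom(\T/\varepsilon,\C^*)$ is the source of $\iota$. By Proposition~\ref{prop:theta} and Lemma~\ref{lem:pi0},
\[\pi_0(\B^+)\simeq\pi_0(\B^+/\C^*)\simeq\pi_0(\K^+)\simeq\Tors\G_\Gamma .\]
This defines $\iota$. Applying it to $k_\A/k_{\A'}$ and using Proposition~\ref{prop:formula} gives the first formula. By \eqref{eq:half}, $\lambda_v$ is the sum of a symmetric function and of half the indicator function of $w<y$. The symmetric part and the $h_v$ do not contribute in $\G_\Gamma\otimes\C$, which gives the second formula.
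\end{proof}

\begin{corollary}
If $\A$ and $\A'$ have the same combinatorics and are defined over a field containing only $n$ roots of unity, then $n\,(\J_\Omega(\A)-\J_\Omega(\A'))=0$. If $\A$ is real, all its Galois conjugates have the same homology inclusion.
\end{corollary}

\begin{proof}
The characters send torsion elements to roots of unity of the field of definition. For a real arrangement these values are $\pm1$, and field automorphisms fix them.
\end{proof}

In particular the homology inclusion does not separate the real Zariski pair of \cite{ACCM}, whose members are conjugate over $\mathbb Q(\sqrt5)$. A converse to the invariance theorem can therefore only be expected on the boundary.

\section{Invariance and its converse}\label{sec:inv}

\begin{theorem}\label{thm:main}
Let $\A$ and $\A'$ be non-split arrangements indexed by the same set. The following are equivalent.
\begin{enumerate}[(i),font=\normalfont]
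\item There is a continuous map $\Psi:B_\A\to B_{\A'}$ such that $i'_*\Psi_*=i_*$.
\item There is a homeomorphism with this property.
\item The combinatorics are equal and $\J_\Omega(\A)=\J_\Omega(\A')$ for one, or for every, graph ordering $\Omega$.
\item The combinatorics are equal and $\chi_\A=\chi_{\A'}$ on $\Tors\T$.
\end{enumerate}
They hold as soon as a proper continuous map $U_\A\to U_{\A'}$ induces the identity of $H$.
\end{theorem}

The equivalence of (iii) and (iv) is Theorem~\ref{thm:torsion}, and (ii) trivially implies (i). A proper map sends a parallel copy of $B_\A$ close to the boundary into a collar of $B_{\A'}$, which gives (i). It remains to show that (i) implies (iii) and that (iii) implies (ii).

\begin{remark}
The realisations of a split combinatorics form a connected space, since one chooses two points and generic lines through them. So (iv) always holds for two such realisations. Then (iii) and (ii) hold too, as the proof of (iii)$\Rightarrow$(ii) below applies to them. Theorem~\ref{thm:main} thus contains \cite[Theorem~6.11]{Rod}. It also extends the theorem of T.~Jiang and S.~S.-T.~Yau \cite{JY}, that homeomorphisms of complements preserve the combinatorics, to proper maps inducing the identity of $H$.
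\end{remark}

\subsection{Rigidity of the graph structure}

The next lemma rests on the classical description of centralisers in graph manifold groups, whose short proof we include. We refer to \cite{SW} for graphs of spaces.

\begin{lemma}\label{lem:rigid}
Let $\A,\A'$ be non-split, and let $\Psi:B_\A\to B_{\A'}$ satisfy $i'_*\Psi_*=\vartheta\, i_*$ for an automorphism $\vartheta$ of $H$. There is an injective graph morphism $\pi:\Gamma\to\Gamma'$ such that $\Psi$ is homotopic to a map sending each $S_v$ into $S'_{\pi v}$ and each $T_{vw}$ into $T'_{\pi v\,\pi w}$. On the fundamental groups of these tori, it sends the fibre of $S_v$ to the fibre of $S'_{\pi v}$ or to its inverse. In particular $\vartheta(x_v)=\pm x'_{\pi v}$.
\end{lemma}

\begin{proof}
The fundamental group of either manifold acts without inversions on its Bass--Serre tree. The stabiliser of a vertex $p$ is the product of a non-abelian free group and of the cyclic group generated by the fibre $f_p$. The stabiliser of an edge $pq$ has basis $f_p,f_q$. The stabilisers of two distinct edges at $p$ meet in $\langle f_p\rangle$, because boundary subgroups of $\pi_1(\Sigma_v)$ form a malnormal family. Hence only the identity fixes a path of length three. The fixed set of a non-trivial power of $f_p$ is thus the ball of radius one around $p$.

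Let $g\ne1$. If $g$ is hyperbolic, its centraliser acts faithfully by translations on its axis, and is cyclic. If $g$ is elliptic, its centraliser preserves the bounded fixed set of $g$, and so fixes a vertex $p$ of that set. It is then isomorphic to $\Z^2$, unless $g$ is a power of $f_p$.

Let $\phi$ be the morphism induced by $\Psi$ on fundamental groups, and let $p$ be a vertex over $v$. The element $\phi(f_p)$ has class $\vartheta(x_v)\neq0$. By Lemma~\ref{lem:nonsplit} its centraliser maps onto a subgroup of $H$ of rank at least three. Hence $\phi(f_p)$ is a power of $f_{p'}$ for a unique vertex $p'$, and the exponent is $\pm1$ since $x_v$ is primitive. By uniqueness, $p\mapsto p'$ is $\phi$-equivariant. It induces a map $\pi$ on the vertices of $\Gamma$, which is injective by Lemma~\ref{lem:nonsplit}.

If $p$ and $q$ are adjacent, then $f_{p'}$ and $f_{q'}$ commute, so $f_{q'}$ fixes $p'$. As $p'\ne q'$, these two vertices are adjacent. We have obtained an equivariant simplicial map of trees. All the pieces, the tori and the two manifolds are aspherical, so this map is realised by a map of graphs of spaces homotopic to $\Psi$.
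\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(iii)]
Apply Lemma~\ref{lem:rigid} with $\vartheta=\mathrm{Id}$. The set $I_{\pi v}$ is $I_v$ or its complement. For a line $L$ the second case would make $\A'$ split, so $\pi L=L$. For a multiple point $P$, the vertex $\pi P$ is then a point adjacent to all the lines of $P$, so $\pi P=P$. Double points are edges between lines, so they remain double. The combinatorics are therefore equal, $\pi$ is the identity, and all fibres keep their orientation.

Take graphed embeddings $\gamma$ in $B_\A$ and $\gamma'$ in $B_{\A'}$, with branches $\alpha_{vw}$ and $\alpha'_{vw}$. After a further homotopy, $\Psi$ sends the centres and the ends of the stars of $\gamma$ to those of $\gamma'$. Consider the loops $c_{vw}=\Psi(\alpha_{vw})\,(\alpha'_{vw})^{-1}$ in $S'_v$. The difference
\[i_*\gamma_*-i'_*\gamma'_*=i'_*(\Psi\gamma)_*-i'_*\gamma'_*\]
is represented by the cochain $i'_*[c_{vw}]-i'_*[c_{wv}]$.

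Fix $v$. Dividing by the fibres, $\Psi$ induces a morphism $\pi_1(\Sigma_v)\to\pi_1(\Sigma'_v)$. It sends the loop $\partial_w$, which follows $\alpha_{vw}$ and goes round the hole $w$, to $c_{vw}\partial'_wc_{vw}^{-1}$. Both families of loops have trivial product in the order $\Omega$, so
\[\prod_wc_{vw}\partial'_wc_{vw}^{-1}=1=\prod_w\partial'_w .\]
In the second lower central quotient $\Lambda^2H_1(\Sigma'_v)$ this reads $\sum_w[c_{vw}]\wedge[\partial'_w]=0$.

Choose $w_0\in W_v$. The $[\partial'_w]$ sum to zero, and those with $w\ne w_0$ form a basis. The last equation therefore says that
\[[c_{vw}]-[c_{vw_0}]=\sum_yn_v(w,y)[\partial'_y]\]
for a symmetric integer matrix $n_v$, with zero row and column at $w_0$. Let $h_v$ be the image of $c_{vw_0}$ in $H_v$. The image of our cochain in $F$ is $\rho(h,n)$, since the diagonal terms of $n_v$ vanish in $H_{vw}$. Hence $\J_\Omega(\A)=\J_\Omega(\A')$.
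\end{proof}

\subsection{Realisation of the relations}

\begin{proof}[Proof of (iii)$\Rightarrow$(ii)]
The two manifolds are plumbed along the same weighted graph. Choose a homeomorphism $\Psi_0:B_\A\to B_{\A'}$ which preserves the pieces, the oriented fibres and the orientations of the bases. It sends graphed embeddings to graphed embeddings.

The kernel of the natural surjection $p_*:H_1(B_\A)\to H_1(\Gamma)$ is generated by the fibres. Hence $i'_*\Psi_{0*}=i_*+\delta p_*$ for some $\delta\in H^1(\Gamma)\otimes H$. The class of $\delta$ in $\G_\Gamma$ is $\J_\Omega(\A')-\J_\Omega(\A)=0$. By \eqref{eq:GS}, $\delta$ is an integer combination of elements
\[\langle v,w\rangle\otimes x_w\qquad\text{and}\qquad(\langle v,w\rangle+\langle v,y\rangle)\otimes(x_w+x_y).\]

A Dehn twist along a torus $T$ in the direction $c\in H_1(T)$ acts on homology by $a\mapsto a+(a\cdot T)\,c$. The first element is realised by twisting along $T_{vw}$ in the direction of the fibre of $S_w$. For the second, take a curve in $\Sigma_v$ which bounds a pair of pants together with the holes $w$ and $y$. The torus over this curve carries a class which is homologous to the sum of the fibres of $S_w$ and $S_y$, and we twist in this direction.

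These twists commute with $p_*$, so their effects on $i_*$ add up. A product $\Phi$ of them satisfies $i_*\Phi_*=i_*+\delta p_*$, and $\Psi=\Psi_0\Phi^{-1}$ is the required homeomorphism.
\end{proof}

\section{Homotopy equivalent Zariski tuples}\label{sec:family}

We now show that properness is essential in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:family}
Let $N\ge2$. There are arrangements $\A_\zeta$ of $6N+23$ lines, indexed by the $N$-th roots of unity and defined over $\mathbb Q(\zeta)$, with the same combinatorics and the following properties. We write $U_\zeta$ for the complements.
\begin{enumerate}[(i),font=\normalfont]
\item The $N$ values $\J_\Omega(\A_\zeta)$ are pairwise distinct.
\item Unless $\zeta'=\zeta^{\pm1}$, no proper map $U_\zeta\to U_{\zeta'}$ induces an isomorphism on $H_1$. In particular the complements are not homeomorphic, and $(\A_\zeta,\A_{\zeta'})$ is a Zariski pair.
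\item For all $\zeta,\zeta'$ there is a homotopy equivalence $U_\zeta\to U_{\zeta'}$ which sends the oriented meridian of each line to the oriented meridian of the line with the same index, up to free homotopy.
\end{enumerate}
\end{theorem}

For $N=2$ this is a pair of rational arrangements of $35$ lines. The rest of the section is dedicated to the proof.

\subsection{The arrangements}

Put $g_2=2$, $g_3=3$ and $g_4=12\zeta$. Choose six distinct primes $p_m,q_m>12^N$, where $m$ always runs through $\{2,3,4\}$. In affine coordinates $(t,u)$, the arrangement $\A_\zeta$ consists of the line at infinity and of three families:
\begin{itemize}
\item the \emph{horizontal} lines $u=r$, for $r=1,\ 3^N,\ 6^N$ and $r=p_mg_m^{\,l}$ with $0\le l\le N$;
\item the \emph{oblique} lines $u=st$, for $s=1,\ 2^N,\ 3^N,\ 12^N$ and $s=q_m,\ q_mg_m$;
\item the \emph{vertical} lines $t=c$, for $c$ the common value in one of the equalities below.
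\end{itemize}
These equalities between quotients $r/s$ are
\begin{equation}\label{eq:core}
\frac11=\frac{3^N}{3^N},\qquad\frac1{2^N}=\frac{6^N}{12^N},\qquad\frac{3^N}1=\frac{6^N}{2^N},
\end{equation}
\begin{equation}\label{eq:gadget}
\frac{p_m}1=\frac{p_mg_m^N}{g_m^N},\qquad\frac{p_mg_m^{\,l}}{q_m}=\frac{p_mg_m^{\,l+1}}{q_mg_m}\quad(0\le l<N).
\end{equation}
Unique factorisation shows that there is no other coincidence between the moduli $|r/s|$. There are thus $3N+6$ horizontal, $3N+6$ vertical and $10$ oblique lines, and the combinatorics does not depend on $\zeta$. The multiple points are the centres $A$, $V$, $O$ of the horizontal, vertical and oblique families, and two triple points on each vertical line. Each horizontal line also contains exactly two triple points. The arrangement is not split.

Label the horizontal lines $a_1,a_2,\dots$ and the oblique lines $d_1,\dots,d_{10}$ by increasing moduli of their parameters $r_i$ and $s_k$. Write $(i,k)$ for the point $a_i\cap d_k$. The three vertical lines of \eqref{eq:core} contain respectively the triple points
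\begin{equation}\label{eq:triples}
(1,1),\,(2,3);\qquad(1,2),\,(3,4);\qquad(2,1),\,(3,2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:family}(i)]
For a horizontal line $a$, an oblique line $d$ and a vertical line $v$, define in $\T$
\[\mathbf r(a)=a(O)/a(V),\qquad\mathbf s(d)=d(A)/d(V),\qquad\mathbf t(v)=v(O)/v(A).\]
Suppose that $a,d,v$ meet at $Q$, and let $a'$ be another horizontal line. Factoring $[a,a',d]$ and $[a,a',v]$ by \eqref{eq:factor}, once at $A$ and once at $Q$, gives
\[d(A)/v(A)=\kappa_Q(d,a)/\kappa_Q(v,a).\]
In the same way $a(V)/d(V)=\kappa_Q(a,v)/\kappa_Q(d,v)$ and $v(O)/a(O)=\kappa_Q(v,d)/\kappa_Q(a,d)$. The product of these three identities is Ceva's relation $\mathbf r(a)=\varepsilon\,\mathbf s(d)\,\mathbf t(v)$.

Consequently \eqref{eq:core} and \eqref{eq:gadget} hold in $\T$ when each parameter is replaced by the corresponding element $\mathbf r$ or $\mathbf s$. Write $\mathbf s_k=\mathbf s(d_k)/\mathbf s(d_1)$, and let $\mathbf g_m$ be the quotient of the elements $\mathbf s$ of the lines of slopes $q_mg_m$ and $q_m$. From \eqref{eq:gadget} we get $\mathbf s_m=\mathbf g_m^N$, and from \eqref{eq:triples} we get $\mathbf s_4=\mathbf s_2^2\,\mathbf s_3$. Hence $\mathbf h=\mathbf g_4\mathbf g_2^{-2}\mathbf g_3^{-1}$ satisfies $\mathbf h^N=1$ in $\T$.

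The character of $\A_\zeta$ sends $\mathbf g_m$ to $g_m$, so it sends $\mathbf h$ to $\zeta$. Theorem~\ref{thm:torsion} concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}(ii)]
We first show that $\Gamma$ has no non-trivial automorphism. The triple points are its only vertices of valency three, and their neighbours are the affine lines. The four remaining vertices span a path from $A$ to $V$ through the line at infinity, together with the isolated vertex $O$. An automorphism therefore fixes $O$ and permutes the oblique lines.

The horizontal and vertical lines join the triple points into four closed polygons. Label each triple point by its oblique line. The polygon \eqref{eq:triples} reads $d_1,d_3,d_1,d_2,d_4,d_2$. For each $m$ there is another polygon, in which $d_1$ and $d_m$ occur once, at adjacent vertices, and the other labels occur in no other polygon.

The line $d_1$ is the only label common to all four polygons, so it is fixed. The first polygon is the only one containing it twice, so it is preserved, and $d_2,d_3,d_4$ are fixed. The other polygons are then fixed pointwise. This fixes $A$ and $V$, hence the first polygon pointwise, and finally all of $\Gamma$.

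Now let a proper map induce an automorphism $\vartheta$ of $H$. By Lemma~\ref{lem:rigid}, $\vartheta(x_L)=\pm x_L$ for every line. The only relation between the $x_L$ is $\sum x_L=0$, so $\vartheta=\pm\mathrm{Id}$. Complex conjugation maps $U_{\zeta'}$ to $U_{\bar\zeta'}$ and induces $-\mathrm{Id}$. Theorem~\ref{thm:main} and part (i) give $\zeta'=\zeta^{\pm1}$.
\end{proof}

\subsection{Presentations}

Loops are composed from left to right, and $x^y=y^{-1}xy$. We write $[x,y,z]$ for the pair of relators $[z,xy]$ and $[y,zx]$, which express that $xyz$ commutes with $x$, $y$ and $z$. An element commuting with two of $x,y,z$ then centralises the commutator subgroup of $\langle x,y,z\rangle$.

A \emph{move} replaces a relator $r$ by a word which is conjugate to $r^{\pm1}$ in the group defined by the other relators. It does not change the homotopy type of the presentation complex relative to its $1$-skeleton. We write $\sim$ for equivalence under moves. Checking elementary Nielsen transformations gives the following rule.
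\begin{itemize}
\item[(N)] If $\alpha,\beta$ are two morphisms defined on a free group, the family of relators $\alpha(x)\beta(x)^{-1}$, where $x$ runs through a basis, does not depend on the basis up to moves.
\end{itemize}

We start with the real arrangement $\A_1$ and the projection $t$. Choose $\varrho<1$ larger than all the moduli $|r/s|$ which are less than $1$. Take $t_*=-\varrho\sqrt{-1}$ as base point. Join it to the singular values $0$ and $r_i/s_k$ by disjoint paths in the fourth quadrant, each lying in $|t|\le\varrho$ or in $|t|\geq\varrho$. We call the singular values \emph{inner} or \emph{outer} accordingly.

In the base fibre, the horizontal lines are punctures on the positive real axis and the oblique lines are punctures on the negative imaginary axis. Take a base point $u_*$ far away in the fourth quadrant. Straight segments from $u_*$ give meridians $a_i,d_k$, which form a basis of a free group $\mathbb F$. The boundary loop is $\cdots a_2a_1d_1d_2\cdots d_{10}$. Each vertical line gets a meridian in the section $u=u_*$.

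The segment from $r_i$ to $s_kt$ meets no other puncture while $t$ stays in the open lower half-plane. We call it the \emph{chord} $(i,k)$. The monodromy around a non-zero singular value is therefore the product of the full twists on the one or two corresponding chords. The triangle spanned by $u_*$ and a chord contains no other puncture. The chord $(i,k)$ \emph{encloses} the $a_l$ with $l<i$ and the $d_l$ with $l<k$. We obtain the following relators.
\begin{enumerate}[(P1)]
\item A double point $(i,k)$ gives $[a_i,d_k]$.
\item The origin gives $R_k=[d_k,\omega_k]$ for $2\le k\le10$, where $\omega_k=d_{k+1}\cdots d_{10}\,d_1\cdots d_{k-1}$.
\item A vertical line with meridian $v$ and monodromy $\beta_v$ gives $x^v\beta_v(x)^{-1}$, for $x$ in a basis of $\mathbb F$.
\end{enumerate}
The two chords of a vertical line are nested, say $(i,k)$ and $(i',k')$ with $i'<i$ and $k'<k$. Put $v'=v^{a_i}$ and $v''=(v')^{a_{i'}}$. Change basis by replacing each generator $x$ enclosed by one chord with $a_ixa_i^{-1}$, and each one enclosed by both with $a_ia_{i'}xa_{i'}^{-1}a_i^{-1}$. In this basis (P3) becomes
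\begin{equation}\label{eq:vertical}
[a_i,d_k,v],\qquad[a_{i'},d_{k'},v'],\qquad[x,v],\ [x,v']\text{ or }[x,v''].
\end{equation}
Here $x$ runs through the remaining generators of $\mathbb F$, and the three cases correspond to $x$ being enclosed by no, one or two chords.

The complex of this presentation is homotopy equivalent to $U_1$, by the argument of A.~Libgober \cite{Lib}. Indeed $U_1$ retracts onto its part over the paths and over small discs around the singular values. Over a punctured disc centred at a vertical line, it is a mapping torus. Over any other disc, it is the union of a trivial bundle and of the complement of concurrent lines in a bidisc. Relative to the fibre, the latter is equivalent to the aspherical complex of the local relators (P1) or (P2). These pieces are glued along the base fibre.

Let $b_0$ and $c_0$ be the meridians of the first two vertical lines in \eqref{eq:triples}, that is $t=1$ and $t=2^{-N}$. We distribute the relators into four families:
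\begin{itemize}
\item $\sX$ consists of the $R_k$ and of the $[a_1,d_k]$ with $k\ge3$;
\item $\sY$ consists of the relators (P3) of $c_0$;
\item $\sS$ consists of the relators (P3) of $b_0$ and of the $[a_2,d_k]$ with $k=2$ or $k\ge4$;
\item $\sZ$ consists of all the others, and contains $[a_3,d_1]$.
\end{itemize}
Let $\sigma$ be the automorphism sending $x$ to $(a_1d_1)x(a_1d_1)^{-1}$ for $x=a_1,d_1$, and fixing all other generators. On $\mathbb F$ it is the twist on the chord $(1,1)$.

\begin{proposition}\label{prop:twisted}
For each $\zeta$ there is an integer $n$ such that $U_\zeta$ is homotopy equivalent to the complex with relators $(\sigma^n\sX,\sigma^n\sY,\sS,\sZ)$. The generators are meridians of the corresponding affine lines, and the meridian at infinity is given by a word independent of $\zeta$.
\end{proposition}

\begin{proof}
Write $\zeta=e^{2\pi i\nu/N}$. For $0\le\tau\le1$ let $g_4=12e^{2\pi i\nu\tau/N}$ and $s_4=g_4^N$, and let the parameters involving $g_4$ vary accordingly. We complete this into two deformations of the horizontal and oblique lines, both going from $\A_1$ to $\A_\zeta$. In the first one $r_1=e^{-2\pi i\nu\tau}$, and in the second one $r_1=1$.

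All the moduli $|r_i|$ and $|s_k|$ are constant. The first deformation preserves all the equalities \eqref{eq:core} and \eqref{eq:gadget} except $r_1/s_1=r_2/s_3$, whose value is outer. The second preserves all of them except $r_1/s_2=r_3/s_4$, whose value is inner. Letting the vertical lines follow, the first deformation is topologically trivial over $|t|\le\varrho$, and the second over $|t|\ge\varrho$.

Transport the inner paths by the first deformation and the outer paths by the second. We obtain a system of paths for $\A_\zeta$, in the same order, and two identifications of the group of its base fibre with $\mathbb F$. The punctures of this fibre move on fixed disjoint circles. So the two identifications differ by the braid in which $a_1$ goes $\pm\nu$ times round the unit circle. This circle only encloses $d_1$, so the braid is $\sigma^n$ with $n=\pm\nu$.

With the second identification, the outer relators are those of $\A_1$, and the inner ones are the images under $\sigma^n$ of those of $\A_1$. The families $\sX$ and $\sY$ are inner. Every other inner singular value only involves chords $(i,k)$ with $i,k\ge2$, which are disjoint from $(1,1)$. Its relators are fixed by $\sigma$ in case (P1), and are preserved up to moves in case (P3), by (N).

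Finally, the inverse of the meridian at infinity is the product of the boundary loop of $\mathbb F$ and of a large circle in the section $u=u_*$. This circle is the product of the vertical meridians, in the order of the paths.
\end{proof}

\subsection{Removing the twist}

To lighten notation, put
\[a=a_1,\quad d=d_1,\quad e=d_2,\quad f=d_3,\quad q=d_4\cdots d_{10},\quad b=b_0^{a_2},\quad c=c_0^{a_3},\]
and write $\hat x=\sigma(x)$. Thus $\hat d=ada^{-1}$ and $\hat a=\hat da\hat d^{-1}$. By \eqref{eq:vertical} the following hold.
\begin{itemize}
\item Modulo $\sS$ we have $[a,d,b]$ and $[a_2,f,b_0]$. In particular $a^b=\hat a$ and $d^b=\hat d$. The elements $e$ and $d_k$, $k\ge4$, commute with $a_2$, $b_0$ and $b$.
\item The family $\sY$ contains $[a,e,c]$ and $[c,\hat d]$. Its other relators do not involve $a$ or $d$. They include $[a_3,d_4,c_0]$, $[f,c]$, and $[d_k,c_0]$ for $k\ge5$.
\end{itemize}
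Let $\psi$ be the automorphism sending $c_0$ to $b_0c_0b_0^{-1}$ and fixing the other generators. It commutes with $\sigma$ and fixes $\sX$, $\sS$ and $\sZ$.

\begin{lemma}\label{lem:psi}
One has $\sigma\sS\sim\sS$, and $(\psi\sigma^l\sY,\sS)\sim(\sigma^{l+1}\sY,\sS)$ for every $l\in\Z$.
\end{lemma}

\begin{proof}
The monodromy $\beta_{b_0}$ is the product of $\sigma$ and of the twist on the chord $(2,3)$. This chord is disjoint from $(1,1)$, $(1,2)$ and $(3,4)$, so its twist commutes with $\sigma$ and with $\beta_{c_0}$. The first claim follows from (N).

By (N) again, $\sigma^l\sY$ is equivalent to the family $x^{c_0}\beta_l(x)^{-1}$, where $\beta_l=\sigma^l\beta_{c_0}\sigma^{-l}$. Apply $\psi$ and conjugate by $b_0$. Modulo $\sS$ we get the family $\beta_{b_0}(x)^{c_0}\,(\beta_{b_0}\beta_l(x))^{-1}$. Since $\beta_{b_0}\beta_l\beta_{b_0}^{-1}=\beta_{l+1}$, it is equivalent to $\sigma^{l+1}\sY$.
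\end{proof}

\begin{lemma}\label{lem:X}
$(\sX,\sY,\sS)\sim(\sigma\sX,\sY,\sS)$.
\end{lemma}

\begin{proof}
We first replace each $R_k$ by $\hat R_k=[d_k,\hat\omega_k]$, using only $\sY$, $\sS$ and the relators $[a,d_l]$ with $l\ge3$.

Let $k\ge4$. The element $y=\hat dd^{-1}$ lies in the commutator subgroup of $\langle a,d,b\rangle$. It commutes with every $d_l$ with $l\ge4$, since these commute with $a$ and $b$. Hence $\hat\omega_k=y\omega_k$, and $\hat R_k$ is conjugate to $R_k$.

Let $k=2$, so that $\omega_2=fqd$. Conjugation by $b$ fixes $e$ and $q$, and $\omega_2^b=y\hat\omega_2$ with $y=f^bf^{-1}$. This element lies in the commutator subgroup of $\langle a_2,f,b_0\rangle$, so it commutes with $e$. Hence
\begin{equation}\label{eq:R2}
R_2\text{ and }\hat R_2\text{ are conjugate modulo }\sS\text{ alone.}
\end{equation}

Let $k=3$, so that $\omega_3=qde$. The element $a$ commutes with $f$ and $q$, and $a\omega_3a^{-1}=\hat\omega_3y$ with $y=e^{-1}aea^{-1}$. This element lies in the commutator subgroup of $\langle a,e,c\rangle$, so it commutes with $f$. Hence $\hat R_3$ is conjugate to $R_3$.

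We now replace each $[a,d_k]$ by $[\hat a,d_k]$. For $k\ge4$ it suffices to conjugate by $b$. For $k=3$ we work modulo $\hat R_3$, $\sY$ and the new relators $[\hat a,d_l]$ with $l\ge4$. The element $\Delta=q\hat def$ commutes with $f$, and
\[\hat a^\Delta=\hat a^{\hat def}=a^{ef}.\]
So $[\hat a,f]$ is conjugate to $[a^e,f]$. By $[a,e,c]$ we have $a^e=cac^{-1}$, and $c$ commutes with $f$. Therefore $[a^e,f]$ is conjugate to $[a,f]$.
\end{proof}

\begin{lemma}\label{lem:Y}
$(\sX,\sY,\sS,\sZ)\sim(\sX,\sigma^{-1}\sY,\sS,\sZ)$.
\end{lemma}

\begin{proof}
The relators of $\sY$ involving $a$ or $d$ are $[c,ae]$, $[c,\hat d]$ and $[e,ca]$. Since $ade=\hat d\cdot ae$, the first can be replaced by $[c,ade]$. Applying $\sigma^{-1}$ to the resulting triple gives
\[[c,ade],\qquad[c,d],\qquad[e,ca^d].\]
On the other hand $d^e=\hat d^{\,ade}$, so $\sY$ can also be written with
\[[c,ade],\qquad[c,d^e],\qquad[e,ca].\]
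We pass from the second triple to the first in two moves.

The relators $R_k$ imply that $d^{efq}=d$. The relators of $\sY$ not involving $a$ or $d$ give $c^f=c$, $c^{d_4}=c_0$, and hence $c^{fq}=c_0$. So $[c,d^e]$ is conjugate to $[c_0,d]$. Since $a_3$ commutes with $d$, the latter is conjugate to $[c,d]$. This is the first move.

We now work modulo all the relators except $[e,ca]$. By the previous paragraph, $c$ commutes with $d$, $d^e$ and $ade$. It therefore commutes with $\hat d$, and with $y=d^{-1}\hat d=\omega_2^{-1}\hat\omega_2$. By \eqref{eq:R2}, $e$ commutes with $\omega_2$ and $\hat\omega_2$, hence with $y$. Finally $ca^d=cya=yca$, so $[e,ca^d]$ is conjugate to $[e,ca]$. This is the second move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}(iii)]
An automorphism of the free group sends equivalent families to equivalent families. Apply powers of $\sigma$ and $\psi$ to Lemma~\ref{lem:X}, and powers of $\psi$ to Lemma~\ref{lem:Y}. With Lemma~\ref{lem:psi} we obtain, for all $k,l\in\Z$,
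\begin{align*}
(\sigma^k\sX,\sigma^l\sY,\sS)&\sim(\sigma^{k+1}\sX,\sigma^l\sY,\sS),\\
(\sX,\sigma^l\sY,\sS,\sZ)&\sim(\sX,\sigma^{l-1}\sY,\sS,\sZ).
\end{align*}
Consequently, for every $n$,
\[(\sigma^n\sX,\sigma^n\sY,\sS,\sZ)\sim(\sX,\sigma^n\sY,\sS,\sZ)\sim(\sX,\sY,\sS,\sZ).\]
These equivalences are sequences of moves, so they give a homotopy equivalence of presentation complexes which is the identity on the $1$-skeleton. By Proposition~\ref{prop:twisted} it yields a homotopy equivalence $U_\zeta\simeq U_1$ which preserves all the oriented meridians, including the one at infinity.
\end{proof}

\begin{remark}
The family was designed to keep the moves short, and we do not know the least number of lines for which Theorem~\ref{thm:family}(iii) can hold for a Zariski pair. The real pair of \cite{ACCM} shows that the homology inclusion is not a complete invariant of the embedding. Theorem~\ref{thm:family} shows that the homotopy type with its meridians is not one either.
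\end{remark}

\end{document}
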